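\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage[bookmarks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
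\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Eu}{\mathsf{E}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Mbar}{\overline{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Mor}{Mor}

\title[Traces and minimal degrees]{Traces and minimal degrees in quantum products of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Quantum cohomology, homogeneous spaces, minimal degrees, quantum Euler class, interpolation}
\subjclass[2020]{Primary 14N35; Secondary 14N15, 14M15, 14H60}

\begin{document}

\begin{abstract}
Let $X=G/P$ be a flag variety of any Lie type. We consider the quantum product of any number of Schubert classes on $X$. We prove that a monomial $q^d$ of the correct total degree occurs in the trace of this product if and only if, on every quotient $G/Q$ of $X$, the Schubert conditions have total codimension at most $(c_1(G/Q),d)$. This decides the vanishing of all fixed-domain Gromov-Witten invariants of $X$ of positive genus with Schubert insertions. We deduce that the minimal degrees in the product agree with an explicit polytope up to an error which depends only on $X$, and which is controlled by the minimal degree $d_X$ in $\pt\star\pt$. Moreover, for every $X$ and every degree, we determine up to one the number of general points through which a parametrized rational curve can pass.
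\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$. Fix a simply connected simple algebraic group $G$, a maximal torus $T$, a Borel subgroup $B$ and a parabolic subgroup $P$ with
$$
T\subseteq B\subseteq P\subsetneq G\,,
$$
and put $X=G/P$. Our notation is close to that of \cite{barligea}. It is collected in Subsections~\ref{subsec:schubert} and \ref{subsec:quantum}, and the results are stated in Subsection~\ref{subsec:summary}.

\begin{conv}
The letter $Q$ always stands for a subgroup with $P\subseteq Q\subseteq G$. Both $Q=P$ and $Q=G$ are allowed. The Lie algebras of $G,T,P,Q$ are $\fg,\ft,\fp,\fq$.
\end{conv}

\subsection{Schubert varieties and degrees}
\label{subsec:schubert}

Let $\Delta$ be the set of simple roots, $W$ the Weyl group, $w_o$ its longest element and $B^-$ the Borel subgroup opposite to $B$. For $w\in W$, let $Y_w\subseteq X$ be the closure of the cell $Y_w^\circ=B^-wP/P$, and let $\sigma_w\in H^*(X)$ be its class. The class dual to $\sigma_w$ is $\sigma_w^*=\sigma_{w_ow}$, and $\pt=\sigma_{w_o}$ is the point class. The image of $Y_w$ in $G/Q$ has codimension $\ell(wW_Q)$, the length of the shortest element of the coset $wW_Q$. We have
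\begin{equation}
\label{eq:dual}
\ell(wW_Q)+\ell(w_owW_Q)=\dim G/Q\,.
\end{equation}

A \emph{degree} is an effective class $d\in H_2(X)$. Coordinates on $H_2(X)$ and on $H_2(X,\mathbb{R})$ refer to the basis of Schubert curves, and ``$\leq$'' compares all coordinates. We pull the first Chern class $c_1(G/Q)$ back to $X$, where it is nef. We write $(c_1(G/Q),d)$ for its value on $d$.

\begin{notation}
For a sequence $\bu=(u_1,\ldots,u_n)$ in $W$ and a class $d\in H_2(X,\mathbb{R})$, we set
$$
\chi_Q(\bu,d)=(c_1(G/Q),d)-\sum_{i=1}^n\ell(u_iW_Q)\,.
$$
In particular, $\chi_G(\bu,d)=0$.
\end{notation}

\subsection{Quantum cohomology and traces}
\label{subsec:quantum}

Let $(QH^*(X),\star)$ be the small quantum cohomology ring \cite{fultonpan}. It is a graded $\mathbb{Z}[q]$-algebra in which $q^d$ has degree $(c_1(X),d)$. The Schubert classes form a basis with non-negative structure constants. We abbreviate
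$$
\sigma_\bu=\sigma_{u_1}\star\cdots\star\sigma_{u_n}\,.
$$
A \emph{minimal degree in} $\sigma_\bu$ is a minimal element among the degrees $d$ for which $q^d$ occurs in $\sigma_\bu$.

For $a\in QH^*(X)$, let $\int a\in\mathbb{Z}[q]$ be the coefficient of $\pt$ in $a$. Let $\tr(a)\in\mathbb{Z}[q]$ be the trace of multiplication by $a$. The coefficient of $\sigma_w$ in $a$ is $\int a\star\sigma_w^*$. Hence
\begin{equation}
\label{eq:trace}
\tr(a)=\int a\star\Eu\,,\quad\text{where }\Eu=\sum_{w\in W/W_P}\sigma_w\star\sigma_w^*
\end{equation}
is the quantum Euler class of Abrams \cite{abrams}. The coefficients of $\int\sigma_\bu\star\Eu^{\star g}$ are the genus $g$ Gromov-Witten invariants with fixed pointed domain and insertions $\sigma_{u_1},\ldots,\sigma_{u_n}$. When all insertions are points, they are the virtual Tevelev degrees of \cite{tevelev}.

\subsection{Summary of results}
\label{subsec:summary}

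Minimal degrees are well understood for two factors. Fulton and Woodward \cite{fulton} described them by chains of $T$-invariant curves. B\"arligea \cite{barligea} proved that $\pt\star\pt$ has a unique minimal degree $d_X$, and that $d_X$ bounds the minimal degrees in all products $\sigma_u\star\sigma_v$. Uniqueness for all $u,v$ is due to Postnikov \cite{postnikov} for $G/B$, and to Buch, Chung, Li and Mihalcea \cite{bclm} in general.

Longer products behave differently. The number of minimal degrees is unbounded, and they are not determined by the quotients of Picard number one (Example~\ref{ex:sl3}). Even to decide whether $0$ is a minimal degree in a triple product is the vanishing problem of classical Schubert calculus. For Grassmannians, vanishing is governed by Belkale's quantum version of Horn's recursive inequalities \cite{belkale2}. Our main theorem says that after taking the trace, only the obvious inequalities remain, for every $X$.

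\begin{thm}[Theorem~\ref{thm:trace}]
\label{thm:intro_trace}
The monomial $q^d$ occurs in $\tr(\sigma_\bu)$ if and only if
$$
\chi_P(\bu,d)=0\quad\text{and}\quad\chi_Q(\bu,d)\geq 0\text{ for all }Q\,.
$$
\end{thm}

\begin{rem}
If $P$ is maximal, Theorem~\ref{thm:intro_trace} says that a product of Schubert classes has non-zero trace whenever its degree is divisible by the index of $X$. For general $P$, it determines all terms $q^d\sigma_w$ of $\sigma_\bu\star\Eu$. It also decides the vanishing of the fixed-domain invariants in every genus $g\geq1$ (Corollary~\ref{cor:genus}). The class $\Eu$ and the Tevelev degrees of cominuscule varieties were studied in \cite{cmp,tevelev}.
\end{rem}

The same inequalities control the product itself.

\begin{thm}[Theorem~\ref{thm:minimal}]
\label{thm:intro_minimal}
Let $d$ be a degree.
\begin{enumerate}
\item If $\sigma_\bu$ has a minimal degree $d'\leq d$, then $\chi_Q(\bu,d)\geq-\dim G/Q$ for all $Q$.
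\item If $\chi_Q(\bu,d)\geq0$ for all $Q$, then $\sigma_\bu$ has a minimal degree $d'\leq d$.
\end{enumerate}
\end{thm}

Item~(1) is the usual dimension count for rational curves on the varieties $G/Q$. Item~(2) says that this count is sufficient as soon as it leaves room for one more point condition. It follows that the minimal degrees are described by the polytope
$$
\Pi(\bu)=\{\delta\in H_2(X,\mathbb{R})\mid\chi_P(\bu,\delta)=0\text{ and }\chi_Q(\bu,\delta)\geq0\text{ for all }Q\}\,,
$$
and that B\"arligea's degree $d_X$ bounds the error for any number of factors.

\begin{thm}[Theorem~\ref{thm:polytope}]
\label{thm:intro_polytope}
For every $\delta\in\Pi(\bu)$ there is a minimal degree $d$ in $\sigma_\bu$ with $d\leq\delta+d_X$. For every $q^d$ occurring in $\sigma_\bu$ there is a $\delta\in\Pi(\bu)$ with $\delta\leq d+d_X$. The Hausdorff distance between $\Pi(\bu)$ and the set of minimal degrees in $\sigma_\bu$ is bounded in terms of $X$ alone.
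\end{thm}

For powers of $\pt$ we obtain an interpolation theorem. Put
$$
\mu_-(d)=\min_{Q\neq G}\frac{(c_1(G/Q),d)}{\dim G/Q}\quad\text{and}\quad\mu_+(d)=\max_{Q\neq P}\frac{(c_1(X)-c_1(G/Q),d)}{\dim Q/P}\,.
$$

\begin{thm}[Theorem~\ref{thm:interpolation}]
\label{thm:intro_interpolation}
Let $d$ be any degree. The largest $n$ such that $n$ given points of $\PP^1$ can be sent to $n$ general points of $X$ by a morphism of degree $d$ is $\lfloor\mu_-(d)\rfloor$ or $\lfloor\mu_-(d)\rfloor+1$. For a general morphism $f$ of degree $d$, every summand $\cO(a)$ of $f^*T_X$ satisfies
$$
\lfloor\mu_-(d)\rfloor-1\leq a\leq\lceil\mu_+(d)\rceil+1\,.
$$
\end{thm}

For Grassmannians, where $T_X$ is a tensor product, the splitting type is known exactly \cite{mandal}. The survey \cite{clv} discusses restricted tangent bundles in general.

\begin{rem}
Theorem~\ref{thm:intro_trace} is an exact criterion, whereas Theorems~\ref{thm:intro_minimal}--\ref{thm:intro_interpolation} leave a bounded error. Both alternatives in Theorem~\ref{thm:intro_interpolation} occur (Example~\ref{ex:quadric}). For two factors, the results quoted above are more precise than ours. For maximal $P$, Theorem~\ref{thm:intro_minimal} follows from the non-vanishing of quantum products \cite{fulton} and the grading, so its content lies in higher Picard number.
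\end{rem}

The proofs are uniform in the type. They rest on an existence theorem for parabolic reductions of $G$-bundles on an elliptic curve, subject to Schubert conditions (Corollary~\ref{cor:existence}). This is an analogue of Hirschowitz's theorem on subbundles of a general vector bundle \cite{hirschowitz}, whose enumerative side was related to quantum cohomology by Holla \cite{holla}. Bounds for reductions of principal bundles can be found in \cite{hollanara,hitching}. We compare two general solutions of the same problem, and exploit that any structure canonically attached to a general object is unobstructed. This principle is taken from the work of Schofield on quivers \cite{schofield} and of Belkale on Grassmannians \cite{belkale1}. The idea of showing that an extremal subbundle is invariant goes back to the Grauert-M\"ulich theorem.

\section{Rational curves with fixed domain}
\label{sec:curves}

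In this section we translate the occurrence of $q^d$ into the existence of curves, and we prove that our inequalities are necessary. The material is standard.

\begin{fact}[{\cite{kleiman}}]
\label{fact:kleiman}
Let a connected algebraic group act transitively on a smooth variety $V$. Let $Y\subseteq V$ be an irreducible closed subvariety, and let $\varphi\colon Z\to V$ be a morphism from an irreducible variety. For general $g$, the preimage $\varphi^{-1}(gY)$ is empty or of pure codimension $\operatorname{codim}Y$, and it represents $\varphi^*[Y]$. Given dense open subsets of $Z$ and $Y$, the points which come from both are dense in it. The intersection is transverse wherever $Z$ and $Y$ are smooth.
\end{fact}

\begin{notation}
Let $\Mor_d$ be the variety of morphisms $\PP^1\to X$ of degree $d$. It is smooth and irreducible of dimension $\dim X+(c_1(X),d)$. We put
$$
\Mbar_m(d)=\Mbar_{0,m}(\PP^1\times X,(1,d))\,.
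$$
This is an irreducible projective variety of dimension $\dim\Mor_d+m$. The graphs of elements of $\Mor_d$ with $m$ distinct marked points form a dense open subset of it \cite{fultonpan,kimpan}. We apply Fact~\ref{fact:kleiman} to the evaluation map to $(\PP^1\times X)^m$ and the group $(\mathrm{SL}_2\times G)^m$.
\end{notation}

\begin{fact}[{\cite{bertram}, \cite[Section~10]{fultonpan}}]
\label{fact:fixed}
For $\gamma_1,\ldots,\gamma_m\in H^*(X)$, the coefficient of $q^d$ in $\int\gamma_1\star\cdots\star\gamma_m$ is
$$
\int_{\Mbar_m(d)}\prod_{i=1}^m\ev_i^*(\pt_{\PP^1}\otimes\gamma_i)\,.
$$
For Schubert classes of total degree $\dim\Mor_d$, both numbers count the $f\in\Mor_d$ which send $m$ general points into general translates of the Schubert varieties.
\end{fact}

\begin{prop}
\label{prop:curves}
Let $x_1,\ldots,x_n\in\PP^1$ and $g_1,\ldots,g_n\in G$ be general. The following are equivalent.
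\begin{enumerate}
\item\label{item:morphism} There is an $f\in\Mor_d$ with $f(x_i)\in g_iY_{u_i}$ for all $i$.
\item\label{item:stable} There is a point of $\Mbar_n(d)$ with $\ev_i\in\{x_i\}\times g_iY_{u_i}$ for all $i$.
\item\label{item:occurs} Some $q^{d'}$ with $d'\leq d$ occurs in $\sigma_\bu$.
\end{enumerate}
\end{prop}

\begin{proof}
Items~(\ref{item:morphism}) and (\ref{item:stable}) are equivalent by Fact~\ref{fact:kleiman}. If $q^{d'}\sigma_w$ occurs in $\sigma_\bu$, then Fact~\ref{fact:fixed}, applied to $\sigma_\bu\star\sigma_w^*$, gives a morphism of degree $d'$ satisfying the conditions. Attaching a rational curve of degree $d-d'$ to its graph yields Item~(\ref{item:stable}).

Assume Item~(\ref{item:morphism}). Choose $m$ so large that an element of $\Mor_d$ is determined by its values at $m$ distinct points. Let $Z\subseteq\Mbar_{n+m}(d)$ be the locus where the conditions of Item~(\ref{item:stable}) hold and the last $m$ marked points lie over given general points of $\PP^1$. Graphs are dense in $Z$, and the last $m$ evaluations map them injectively to $X^m$. So $[Z]$ pushes forward to a non-zero effective class, which pairs non-trivially with some $\sigma_{w_1}\otimes\cdots\otimes\sigma_{w_m}$. By Fact~\ref{fact:fixed}, $q^d$ occurs in $\sigma_\bu\star\sigma_{w_1}\star\cdots\star\sigma_{w_m}$. Item~(\ref{item:occurs}) follows.
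\end{proof}

\begin{lem}
\label{lem:necessary}
If some $q^{d'}$ with $d'\leq d$ occurs in $\sigma_\bu$, then $\chi_Q(\bu,d)\geq-\dim G/Q$ for all $Q$. In particular, $(c_1(G/Q),d_X)\geq\dim G/Q$.
\end{lem}

\begin{proof}
Compose the morphism of Proposition~\ref{prop:curves}(\ref{item:morphism}) with $X\to G/Q$. The result lies in a variety of morphisms of dimension $\dim G/Q+(c_1(G/Q),d)$. By Fact~\ref{fact:kleiman}, the Schubert conditions cut out a subset of codimension $\sum_i\ell(u_iW_Q)$ in this variety. The subset is non-empty, which gives the inequality. The last claim is the case $\bu=(w_o,w_o)$.
\end{proof}

\begin{cor}
\label{cor:necessary}
If $q^d$ occurs in $\int\sigma_\bu\star\Eu^{\star g}$, then $\chi_Q(\bu,d)\geq(g-1)\dim G/Q$ for all $Q$, with equality for $Q=P$.
\end{cor}

\begin{proof}
The monomial $q^d$ occurs in $\sigma_\bu\star\sigma_{w_1}\star\sigma_{w_1}^*\star\cdots\star\sigma_{w_g}\star\sigma_{w_g}^*$ for some $w_1,\ldots,w_g$. Apply Lemma~\ref{lem:necessary} and Equation~\eqref{eq:dual}. The equality for $Q=P$ comes from the grading.
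\end{proof}

\section{Flagged bundles on elliptic curves}
\label{sec:flagged}

In this section we set up a version of our Schubert problem on a smooth projective curve $C$ of genus one with distinct points $x_1,\ldots,x_n$. A sequence $\bu$ and a degree $d$ are fixed, and we write $\chi_Q=\chi_Q(\bu,d)$. We constantly use that $h^0-h^1=\deg$ for vector bundles on $C$.

\begin{defn}
A \emph{flagged bundle} is a principal $G$-bundle $E$ on $C$ together with points $F_i\in E_{x_i}/B^-$. The point $F_i$ identifies $E_{x_i}/P$ with $X$ up to the action of $B^-$, so it defines Schubert cells $Y_w^\circ(F_i)\subseteq E_{x_i}/P$.

A \emph{reduction of type} $(\bu,d)$ is a section $s$ of $E/P\to C$ of degree $d$ with $s(x_i)\in Y^\circ_{u_i}(F_i)$ for all $i$. Here degree $d$ means the following. Every line bundle $L$ on $X$ has a unique $G$-linearization and thus defines a line bundle on $E/P$. Its pull-back along $s$ is required to have degree $(c_1(L),d)$.
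\end{defn}

\begin{notation}
Let $\fa\subseteq\ad E$ be the sheaf of sections whose value at each $x_i$ lies in the Borel subalgebra defined by $F_i$. It is a locally free sheaf of Lie algebras. A reduction $s$ induces a $Q$-bundle $E_Q\subseteq E$ for every $Q$. We put
$$
\fq_s=\fa\cap\ad E_Q\,,\qquad\fp_s=\fa\cap\ad E_P\,,\qquad\cT_s=\fa/\fp_s\,.
$$
\end{notation}

\begin{lem}
\label{lem:tangent}
Let $s$ be a reduction of type $(\bu,d)$.
\begin{enumerate}
\item\label{item:degree} The sheaf $\fa/\fq_s$ is locally free of degree $\chi_Q$. The sheaf $\cT_s$ consists of the vertical vector fields along $s$ which are tangent to $Y^\circ_{u_i}(F_i)$ at each $x_i$.
\item\label{item:lower} We have $h^1(\cT_s)\geq-\chi_Q$ for all $Q$.
\item\label{item:bracket} The Lie bracket identifies $\cT_s$ with a subbundle of $\sHom(\fp_s,\cT_s)$.
\end{enumerate}
\end{lem}

\begin{proof}
Ad Item~(\ref{item:degree}). The bundle $\ad E/\ad E_Q$ is the pull-back of the vertical tangent bundle of $E/Q$, and has degree $(c_1(G/Q),d)$. The sheaf $\fa/\fq_s$ is the image of $\fa$ in this bundle. It consists of the sections which at each $x_i$ are tangent to the orbit of the Borel subgroup defined by $F_i$. This orbit has codimension $\ell(u_iW_Q)$.

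Ad Item~(\ref{item:lower}). Since $\fa/\fq_s$ is a quotient of $\cT_s$, we have $h^1(\cT_s)\geq h^1(\fa/\fq_s)\geq-\chi_Q$.

Ad Item~(\ref{item:bracket}). Trivialize $E_P$ over the completed local ring $\CC[[z]]$ at a point of $C$. At a marked point, use the Bruhat decomposition to arrange that the Borel subalgebra defined by $F_i$ contains $\ft$. Then $\fa$ is the sum of $\ft[[z]]$ and the modules $z^{k_\alpha}\fg_\alpha[[z]]$, where $\alpha$ runs over the roots and $k_\alpha\in\{0,1\}$. A regular element of $\ft$ is a local section of $\fp_s$ which acts invertibly on $\cT_s$. Evaluation at this section shows that $\cT_s\to\sHom(\fp_s,\cT_s)$ is locally split injective.
\end{proof}

Let $\cB$ be the stack of flagged bundles. Let $\cM$ be the stack of flagged bundles with a reduction of type $(\bu,d)$. We need the following standard deformation theory.

\begin{fact}
\label{fact:deform}
\leavevmode
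\begin{enumerate}
\item The stacks $\cB$ and $\cM$ are smooth and non-empty, and $\cB$ is irreducible.
\item A first order deformation of an object of $\cB$ or $\cM$ is trivial over every affine open subset of $C$. The infinitesimal automorphisms form the sheaves $\fa$ and $\fp_s$ respectively. First order deformations are therefore classified by $H^1(\fa)$ and $H^1(\fp_s)$.
\item The forgetful morphism $\cM\to\cB$ is representable by schemes. The tangent space of its fibre at $s$ is $H^0(\cT_s)$. It is smooth at $s$ if $H^1(\cT_s)=0$.
\end{enumerate}
\end{fact}

\begin{proof}
Stacks of principal bundles on a curve are smooth, and the stack of $G$-bundles is connected because $G$ is simply connected \cite{hoffmann}. The stack $\cB$ is a fibre bundle over it with fibre $(G/B^-)^n$. The stack $\cM$ is a fibre bundle over the stack of $P$-bundles of degree $d$, whose fibre is a product of $P$-orbits in $G/B^-$. Such $P$-bundles exist, as one sees by extending $T$-bundles. This gives (1).

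Over an affine open subset, a first order deformation of a principal bundle is trivial. A deformation of $F_i$ inside its orbit can then be undone by an infinitesimal automorphism. This gives (2).

The fibres of $\cM\to\cB$ are locally closed in schemes of sections, and Lemma~\ref{lem:tangent}(\ref{item:degree}) identifies their tangent spaces. Finally, the cokernel of $H^1(\fp_s)\to H^1(\fa)$ is $H^1(\cT_s)$. This gives (3).
\end{proof}

\subsection{Optimal subsheaves}

A vector bundle on $C$ is nef if and only if all its quotient bundles have non-negative degree. Tensor products of nef bundles are nef. For both statements see \cite[Theorems~6.4.15 and 6.2.12]{lazarsfeld}. Since $C$ has genus one, a bundle with $H^1=0$ is nef: every quotient has $H^1=0$, and hence non-negative degree.

\begin{defn}
A subsheaf $\cA$ of a vector bundle $\cT$ is \emph{optimal} if it has the largest degree among all subsheaves of $\cT$, the zero subsheaf included.
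\end{defn}

\begin{lem}
\label{lem:optimal}
Let $\cA$ be a subsheaf of a vector bundle $\cT$ on $C$.
\begin{enumerate}
\item\label{item:start} If $H^1(\cA)=0$ and $H^0(\cA)=H^0(\cT)$, then $\cA$ is optimal of degree $h^0(\cT)$.
\item\label{item:nef} If $\cA$ is optimal, then it is a nef subbundle of $\cT$.
\item\label{item:grow} If $\cA$ is optimal and $\varphi\colon\cN\to\cT/\cA$ is a map from a nef bundle, then the preimage of $\varphi(\cN)$ in $\cT$ is optimal.
\end{enumerate}
\end{lem}

\begin{proof}
In (\ref{item:start}), every subsheaf $\cA'$ satisfies $\deg\cA'\leq h^0(\cA')\leq h^0(\cT)=\deg\cA$. In (\ref{item:nef}), a strictly larger saturation, or the kernel of a quotient of negative degree, would have larger degree than $\cA$. In (\ref{item:grow}), the preimage has degree $\deg\cA+\deg\varphi(\cN)\geq\deg\cA$.
\end{proof}

\section{The relative position of two general reductions}
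\label{sec:two}

In this section we prove that the lower bound of Lemma~\ref{lem:tangent}(\ref{item:lower}) is generically attained. This is the central step of the paper. We keep the notation of Section~\ref{sec:flagged}.

\begin{thm}
\label{thm:generic}
On a dense open substack of $\cM$ we have
$$
h^1(\cT_s)=\max_Q\,(-\chi_Q)\,.
$$
\end{thm}

By Lemma~\ref{lem:tangent}(\ref{item:lower}) and semicontinuity, it is enough to find, in any non-empty open substack $\cM'\subseteq\cM$, one point at which $h^1(\cT_s)=-\chi_Q$ for some $Q$. We fix $\cM'$.

\subsection{A family of pairs}

Choose a smooth variety $\Lambda$ and a smooth morphism $\Lambda\to\cB$ whose image meets that of $\cM'$. Let $M$ be a non-empty irreducible open subscheme of the smooth scheme $\cM'\times_\cB\Lambda$. By generic smoothness we may shrink $M$ so that it maps smoothly to a smooth locally closed subvariety $Z\subseteq\Lambda$. Let $S$ be a connected component of the smooth variety $M\times_ZM$.

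The variety $S$ carries a family of flagged bundles $E$ with two reductions $s_1,s_2$ of type $(\bu,d)$. We write $\fp_j=\fp_{s_j}$ and $\cT=\cT_{s_2}$. At every point $y\in S$ the following two properties hold.
\begin{enumerate}
\item[(S1)] For $j=1,2$, the Kodaira-Spencer map $T_yS\to H^1(\fp_j)$ is surjective.
\item[(S2)] Every $v\in H^0(\cT)$ comes from a vector in $T_yS$ along which the flagged bundle and $s_1$ are constant, while $s_2$ moves by $v$.
\end{enumerate}
Indeed, both projections $S\to M$ are smooth, and so is $M\to\cM$. This gives (S1). The fibres of the first projection are open in the fibres of $M\to Z$, which are the fibres of $M\to\Lambda$. This gives (S2).

The group $G$ has finitely many orbits on $X\times X$. So there are a $w\in W$ and a dense open subset $\Omega\subseteq C\times S$ on which $(s_1,s_2)$ takes its values in the orbit of $(wP,P)$. We remove the divisors $\{x_i\}\times S$ from $\Omega$. Over $\Omega$, the pair $(s_1,s_2)$ is a reduction of $E$ to the group
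$$
H=P\cap wPw^{-1}\,.
$$

Every $H$-stable subspace $V\subseteq\fg$ thus defines a subbundle of $\fa|_\Omega=\ad E|_\Omega$. Let $\cV\subseteq\fa$ be its extension to a saturated subsheaf on $C\times S$. The torsion-free sheaf $\fa/\cV$ is locally free outside a closed subset of codimension at least two. As $C$ is a projective curve, this subset projects onto a proper closed subset of $S$. So after shrinking $S$, the sheaf $\cV$ is a subbundle of $\fa$ on all of $C\times S$.

We shrink $S$ in this way for $V=\fp$ and for the following finitely many $H$-stable subspaces:
\begin{equation}
\label{eq:chain}
V_0=\fp+\mathrm{Ad}(w)\fp\,,\qquad
V_{k+1}=\begin{cases}
V_k+[\fp,V_k]&\text{if }[\fp,V_k]\not\subseteq V_k\,,\\
V_k+[V_k,V_k]&\text{otherwise.}
\end{cases}
\end{equation}
This increasing sequence becomes constant at a Lie subalgebra containing $\fp$, that is, at $\fq$ for some $Q$.

Now fix a point $y\in S$ such that $\Omega_y=\Omega\cap(C\times\{y\})$ is non-empty, and restrict all sheaves to $C=C\times\{y\}$. The subbundles of $\fa$ attached to $V=\fp$ and $V=\fq$ are $\fp_2$ and $\fq_{s_2}$. We denote by $\cV_k$ the subbundle attached to $V_k$, and put
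$$
\cA_k=\cV_k/\fp_2\subseteq\cT\,.
$$
In particular, $\cA_0$ is the saturation of the image of $\fp_1$ in $\cT$.

\subsection{Unobstructedness}

\begin{lem}
\label{lem:orbit}
Let $V$ be $\fp$ or one of the $V_k$, and let $j\in\{1,2\}$. Let $\cN_j(V)$ be the saturation of the image of
$$
\ad\colon\fp_j\longrightarrow\sHom(\cV,\fa/\cV)\,.
$$
Then $H^1(\cN_j(V))=0$.
\end{lem}

\begin{proof}
Write $\cN=\cN_j(V)$. The map $\fp_j\to\cN$ has torsion cokernel and $C$ is a curve, so $H^1(\fp_j)\to H^1(\cN)$ is surjective. By (S1), it suffices to show that the Kodaira-Spencer class of every $\xi\in T_yS$ maps to zero in $H^1(\cN)$.

Pull all objects back along $\xi$ to $C\times\operatorname{Spec}\CC[\epsilon]$, where $\epsilon^2=0$. Cover $C$ by two affine open subsets $U_0\subseteq\Omega_y$ and $U_1$. Over $U_0$, trivialize the deformation of the $H$-bundle. This trivializes the deformations of $E$, $s_1$, $s_2$ and $\cV$ at the same time. Over $U_1$, trivialize the deformation of the flagged bundle together with $s_j$. On $U_0\cap U_1$ the two trivializations differ by $1+\epsilon\theta$, where $\theta$ is a section of $\fp_j$. This $\theta$ represents the Kodaira-Spencer class of $\xi$.

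The sheaf $\cV$ is a subbundle in the whole family. So in the second trivialization its deformation is given by a section
$$
\eta\in\Gamma(U_1,\sHom(\cV,\fa/\cV))\,.
$$
In the first trivialization $\cV$ is constant, hence $\eta=\pm\ad\theta$ on $U_0\cap U_1$. Since $\cN$ is saturated, $\eta$ is a section of $\cN$ over all of $U_1$. Thus the \v{C}ech cocycle $\ad\theta$ is a coboundary in $\cN$.
\end{proof}

\begin{lem}
\label{lem:first}
The subbundle $\cA_0\subseteq\cT$ is optimal of degree $h^0(\cT)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:tangent}(\ref{item:bracket}), $\cT$ is a subbundle of $\sHom(\fp_2,\cT)$. This identifies $\cA_0$ with $\cN_1(\fp)$. So $H^1(\cA_0)=0$ by Lemma~\ref{lem:orbit}.

Let $v\in H^0(\cT)$, and realize it as in (S2). Over $\Omega_y$, the deformed section $s_2$ stays in relative position $w$ with the constant section $s_1$. So at each point of $\Omega_y$, the vector $v$ is tangent to the orbit of $s_2$ under the stabilizer of $s_1$. In other words, it lies in the image of $\fp_1$. Since $\cA_0$ is saturated, $v$ is a section of $\cA_0$. Hence $H^0(\cA_0)=H^0(\cT)$, and Lemma~\ref{lem:optimal}(\ref{item:start}) applies.
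\end{proof}

\begin{lem}
\label{lem:all}
The subbundle $\cA_k\subseteq\cT$ is optimal for all $k\geq0$.
\end{lem}

\begin{proof}
We use induction on $k$, starting from Lemma~\ref{lem:first}. Suppose that $\cA_k$ is optimal, and hence nef. Note that $\cT/\cA_k=\fa/\cV_k$. In both cases of \eqref{eq:chain} we give a map $\varphi$ from a nef bundle to $\cT/\cA_k$ whose image is generically $\cA_{k+1}/\cA_k$.

In the first case, we use $[\fp_2,\fp_2]\subseteq\cV_k$. It shows that $\cN_2(V_k)$ is contained in the subbundle $\sHom(\cA_k,\cT/\cA_k)$ of $\sHom(\cV_k,\fa/\cV_k)$. By Lemma~\ref{lem:orbit}, the bundle $\cN_2(V_k)$ is nef. We take the evaluation map
$$
\varphi\colon\cN_2(V_k)\otimes\cA_k\longrightarrow\cT/\cA_k\,.
$$

In the second case, $[\fp_2,\cV_k]\subseteq\cV_k$ holds generically. It holds everywhere because $\cV_k$ is saturated. So the bracket of $\fa$ induces a map
$$
\varphi\colon\cA_k\otimes\cA_k\longrightarrow\cT/\cA_k\,.
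$$

In both cases the source of $\varphi$ is a tensor product of nef bundles. By Lemma~\ref{lem:optimal}(\ref{item:grow}), the preimage in $\cT$ of the image of $\varphi$ is optimal. It is then saturated, and it agrees generically with $\cA_{k+1}$. So it equals $\cA_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
For large $k$ we have $\cA_k=\fq_{s_2}/\fp_2$, which has degree $\chi_P-\chi_Q$. All optimal subsheaves have the same degree. Lemmas~\ref{lem:first} and \ref{lem:all} therefore give $h^0(\cT)=\chi_P-\chi_Q$. Since $\deg\cT=\chi_P$, we obtain $h^1(\cT)=-\chi_Q$ at the point $s_2$ of $\cM'$.
\end{proof}

\begin{cor}
\label{cor:existence}
Suppose that $\chi_Q\geq0$ for all $Q$. Then the flagged bundles in a dense open substack of $\cB$ admit a reduction of type $(\bu,d)$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:generic} there is a point of $\cM$ with $H^1(\cT_s)=0$. The morphism $\cM\to\cB$ is smooth near this point, and $\cB$ is irreducible.
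\end{proof}

\begin{rem}
The argument does not work on $\PP^1$. There, $H^1=0$ only says that all summands have degree at least $-1$, and this bound gets worse under tensor products. This is why we pass through genus one even for the statements about rational curves.
\end{rem}

\section{Degeneration to a nodal cubic}
\label{sec:nodal}

In this section we specialize the reductions of Corollary~\ref{cor:existence} to rational curves in $X$.

\begin{prop}
\label{prop:nodal}
Suppose that $\chi_Q(\bu,d)\geq0$ for all $Q$. Let $x_1,\ldots,x_n\in\PP^1\setminus\{0,\infty\}$ be distinct, let $g_1,\ldots,g_n\in G$, and let $t\in T$. Then there is a point of $\Mbar_{n+2}(d)$ such that
$$
\ev_i\in\{x_i\}\times g_iY_{u_i}\ \text{ for }1\leq i\leq n\,,\qquad\ev_{n+1}=(0,a)\,,\qquad\ev_{n+2}=(\infty,ta)
$$
for some $a\in X$.
\end{prop}

\begin{proof}[First step: a family of flagged bundles]\renewcommand{\qedsymbol}{}
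Consider the plane cubics $C_\tau$ with affine equation $y^2=x^3+x^2+\tau$, for $\tau\neq-4/27$. Let $o$ be their point at infinity. They are smooth for $\tau\neq0$. The curve $C_0$ is obtained from $\PP^1$ by gluing $0$ to $\infty$.

Let $\Sigma$ be the variety which parametrizes the following data:
\begin{itemize}
\item a value $\tau$, and $n$ distinct smooth points of $C_\tau$;
\item smooth points $p_\beta\in C_\tau$ for $\beta\in\Delta$;
\item flags $F_i$ at the $n$ points in the $G$-bundle $E$ induced from the line bundles $\cO(p_\beta-o)$ through $T=\prod_{\beta\in\Delta}\beta^\vee(\CC^*)$.
\end{itemize}
The variety $\Sigma$ is smooth and irreducible.

The map $p\mapsto\cO(p-o)$ identifies the smooth locus of $C_\tau$ with $\mathrm{Pic}^0(C_\tau)$. So for $\tau=0$ we get every bundle which arises from the trivial bundle on $\PP^1$ by gluing with an element of $T$. The data in the statement therefore define a point $z_0\in\Sigma$. For this point, $E/P$ is $\PP^1\times X$ with $(0,a)$ glued to $(\infty,ta)$ for all $a\in X$.

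Fix $\tau\neq0$ and the $n$ points. For general $p_\beta$, the root line bundles in $\ad E$ are non-trivial of degree zero. Hence $H^1(\ad E)=H^1(\ft\otimes\cO)$, which is the tangent space to the family of $T$-bundles. It follows that the corresponding fibre of $\Sigma$ maps smoothly to $\cB$ at its general point. By Corollary~\ref{cor:existence}, a general point of this fibre admits a reduction of type $(\bu,d)$. The set of points of $\Sigma$ with $\tau\neq0$ which admit such a reduction is constructible, and we have just seen that it is dense.
\end{proof}

\begin{proof}[Second step: the limit]\renewcommand{\qedsymbol}{}
By the first step, there are a smooth pointed curve $(D,0)$, a morphism $(D,0)\to(\Sigma,z_0)$ with $\tau\neq0$ on $D\setminus\{0\}$, and a family of reductions of type $(\bu,d)$ over $D\setminus\{0\}$. Let $\cC\to D$ be the pulled back family of cubics.

We view the reductions as $n$-pointed stable maps of genus one to $E/P$, which is projective over $D$. After a finite base change they extend to a family of stable maps $\cC'\to E/P$ over $D$ \cite[Section~4.2]{fultonpan}. The composite $\rho\colon\cC'\to\cC$ is proper and birational. The surface $\cC$ is normal, since it has at worst a singularity of type $\mathsf{A}$ at the node of $C_0$. So $\rho$ has connected fibres, and it is an isomorphism over the generic point of $C_0$.

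Let $C'$ be the special fibre of $\cC'$. Exactly one component of $C'$ is not contracted by $\rho$, and its normalization is the normalization $\PP^1$ of $C_0$. The $i$th marked point of $C'$ lies over $x_i$ and maps to the closure of $Y_{u_i}^\circ(F_i)$.
\end{proof}

\begin{proof}[Third step: opening the node]
Let $b_0,b_\infty\in C'$ be the images of $0,\infty\in\PP^1$. If $b_0\neq b_\infty$, then the fibre of $\rho$ over the node of $C_0$ is a connected curve which joins them. So in either case $b_\infty$ is a non-separating node of $C'$.

Separate its two branches. We obtain a connected curve $C''$ of arithmetic genus zero, that is, a tree of rational curves, and $\PP^1$ is one of its components. The curve $C''$ has two new marked points $p_{n+1}$ and $p_{n+2}$, where $p_{n+2}=\infty\in\PP^1$. The retraction $C''\to\PP^1$ lifts $\rho$ and sends $p_{n+1}$ to $0$. Hence we get a stable map
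$$
C''\longrightarrow(E/P)\times_{C_0}\PP^1=\PP^1\times X\,.
$$
It has class $(1,d)$, because degrees of line bundles are constant in families. The points $p_{n+1}$ and $p_{n+2}$ have the same image in $E/P$. So they map to $(0,a)$ and $(\infty,ta)$ for some $a\in X$.
\end{proof}

\section{Traces and minimal degrees: proof of the main theorems}
\label{sec:main}

In this section we combine Sections~\ref{sec:curves} and \ref{sec:nodal} to prove the results announced in the introduction.

\begin{thm}
\label{thm:trace}
The monomial $q^d$ occurs in $\tr(\sigma_\bu)$ if and only if $\chi_P(\bu,d)=0$ and $\chi_Q(\bu,d)\geq0$ for all $Q$.
\end{thm}

\begin{proof}
Necessity is the case $g=1$ of Corollary~\ref{cor:necessary}. Conversely, assume the conditions. In $(\PP^1\times X)^{n+2}$ consider the subvariety
$$
Y=\prod_{i=1}^n\big(\{x_i\}\times Y_{u_i}\big)\times\big\{((0,a),(\infty,a))\mid a\in X\big\}\,.
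$$
Since $\chi_P(\bu,d)=0$, its codimension equals $\dim\Mbar_{n+2}(d)$. The diagonal of $X$ has class $\sum_w\sigma_w\otimes\sigma_w^*$. So by Fact~\ref{fact:fixed} and Equation~\eqref{eq:trace}, the coefficient of $q^d$ in $\tr(\sigma_\bu)$ is $\int\ev^*[Y]$. By Fact~\ref{fact:kleiman}, this number is positive if the image of $\ev$ meets a general translate of $Y$.

The image of $\ev$ is stable under the diagonal action of $\mathrm{SL}_2\times G$, and a general element of $G$ is conjugate to an element of $T$. Using this action, we can bring a general translate of $Y$ into the form considered in Proposition~\ref{prop:nodal}. That proposition gives a point of the intersection.
\end{proof}

\begin{cor}
\label{cor:genus}
Let $g\geq1$. The monomial $q^d$ occurs in $\int\sigma_\bu\star\Eu^{\star g}$ if and only if $\chi_Q(\bu,d)\geq(g-1)\dim G/Q$ for all $Q$, with equality for $Q=P$.
\end{cor}

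\begin{proof}
Necessity is Corollary~\ref{cor:necessary}. Conversely, append $g-1$ copies of $w_o$ to $\bu$. Theorem~\ref{thm:trace} shows that $q^d$ occurs in $\int\sigma_\bu\star\pt^{\star(g-1)}\star\Eu$. The class $\Eu-\pt$ has non-negative coefficients, so $q^d$ also occurs in $\int\sigma_\bu\star\Eu^{\star g}$.
\end{proof}

\begin{thm}
\label{thm:minimal}
Let $d$ be a degree. If $\sigma_\bu$ has a minimal degree $d'\leq d$, then $\chi_Q(\bu,d)\geq-\dim G/Q$ for all $Q$. If $\chi_Q(\bu,d)\geq0$ for all $Q$, then $\sigma_\bu$ has a minimal degree $d'\leq d$.
\end{thm}

\begin{proof}
The first statement is Lemma~\ref{lem:necessary}. For the second, forget the last two marked points of the stable map in Proposition~\ref{prop:nodal}, and apply Proposition~\ref{prop:curves}.
\end{proof}

\begin{thm}
\label{thm:polytope}
The set $\Pi(\bu)$ is a non-empty polytope with the following properties.
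\begin{enumerate}
\item\label{item:poly1} For every $\delta\in\Pi(\bu)$ there is a minimal degree $d$ in $\sigma_\bu$ with $d\leq\delta+d_X$.
\item\label{item:poly2} For every $q^d$ occurring in $\sigma_\bu$ there is a $\delta\in\Pi(\bu)$ with $\delta\leq d+d_X$.
\item\label{item:poly3} For a fixed norm on $H_2(X,\mathbb{R})$, the Hausdorff distance between $\Pi(\bu)$ and the set of minimal degrees in $\sigma_\bu$ is bounded independently of $\bu$ and its length.
\end{enumerate}
\end{thm}

\begin{proof}
The inequalities for the maximal parabolic subgroups $Q$ show that every $\delta\in\Pi(\bu)$ has non-negative coordinates. As $c_1(X)$ is ample, the equation $\chi_P=0$ then makes $\Pi(\bu)$ bounded. By Theorem~\ref{thm:minimal}, applied to a large degree, $\sigma_\bu$ is non-zero. So Item~(\ref{item:poly2}) will show that $\Pi(\bu)$ is non-empty.

Ad Item~(\ref{item:poly1}). Round up all coordinates of $\delta$. The classes $c_1(G/Q)$ are nef, so the resulting degree $\lceil\delta\rceil$ satisfies $\chi_Q(\bu,\lceil\delta\rceil)\geq0$ for all $Q$. By Theorem~\ref{thm:minimal} there is a minimal degree $d\leq\lceil\delta\rceil$. All coordinates of $d_X$ are positive by Lemma~\ref{lem:necessary}, so $\lceil\delta\rceil\leq\delta+d_X$.

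Ad Item~(\ref{item:poly2}). Both parts of Lemma~\ref{lem:necessary} together give $\chi_Q(\bu,d+d_X)\geq0$ for all $Q$. Apply Theorem~\ref{thm:minimal} to the degree $N(d+d_X)$ and the sequence $\bu$ repeated $N$ times. We find a degree $d_N\leq N(d+d_X)$ such that $q^{d_N}$ occurs in $\sigma_\bu^{\star N}$. Lemma~\ref{lem:necessary} and the grading give
$$
\chi_Q(\bu,d_N/N)\geq-\tfrac1N\dim G/Q\quad\text{and}\quad\chi_P(\bu,d_N/N)\leq0\,.
$$
Any limit point $\delta$ of the bounded sequence $d_N/N$ has the required properties.

Ad Item~(\ref{item:poly3}). If $q^d$ occurs in $\sigma_\bu$ and $\delta\in\Pi(\bu)$, then $0\leq(c_1(X),\delta-d)\leq\dim X$ by the grading. So the class $\delta+d_X-d$ in Item~(\ref{item:poly1}) and the class $d+d_X-\delta$ in Item~(\ref{item:poly2}) lie in the set
$$
\{\gamma\geq0\mid(c_1(X),\gamma)\leq(c_1(X),d_X)+\dim X\}\,.
$$
This set is bounded and depends only on $X$.
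\end{proof}

\begin{rem}
Repeating $\bu$ dilates $\Pi(\bu)$. Hence the set of minimal degrees in $\sigma_\bu^{\star N}$, divided by $N$, converges to $\Pi(\bu)$.
\end{rem}

\subsection{Interpolation}

\begin{thm}
\label{thm:interpolation}
Let $f\in\Mor_d$ be general. Let $a_-$ and $a_+$ be the smallest and the largest degree of a line bundle summand of $f^*T_X$. Then
$$
\lfloor\mu_-(d)\rfloor-1\leq a_-\leq\lfloor\mu_-(d)\rfloor\quad\text{and}\quad\lceil\mu_+(d)\rceil\leq a_+\leq\lceil\mu_+(d)\rceil+1\,.
$$
Evaluation $\Mor_d\to X^n$ at $n$ distinct points is dominant if and only if $n\leq a_-+1$.
\end{thm}

\begin{proof}[First step: the smallest summand]\renewcommand{\qedsymbol}{}
The bundle $f^*T_X$ is globally generated. So the differential of the evaluation map is surjective at $f$ if and only if $H^1(f^*T_X(-n))=0$, that is, if and only if $n\leq a_-+1$. By generic smoothness, this proves the last statement.

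The pull-backs of the tangent bundles of the $G/Q$ are quotients of $f^*T_X$. The pull-backs of the relative tangent bundles of $X\to G/Q$ are subbundles. Comparing slopes gives $a_-\leq\mu_-(d)$ and $a_+\geq\mu_+(d)$.

Let $n=\lfloor\mu_-(d)\rfloor$, and let $\bu$ consist of $n$ copies of $w_o$. Then $\chi_Q(\bu,d)\geq0$ for all $Q$. By Theorem~\ref{thm:minimal} and Proposition~\ref{prop:curves}, evaluation at $n$ general points is dominant. Hence $a_-\geq n-1$.
\end{proof}

\begin{proof}[Second step: the largest summand]
Now let $n=\lceil\mu_+(d)\rceil$. Take an elliptic curve $C$ with distinct points $x_1,\ldots,x_n$. For a section $s$ of a bundle $E/P\to C$, let $T_s$ be the pull-back of the vertical tangent bundle. We apply Theorem~\ref{thm:generic} twice.
\begin{itemize}
\item For $\bu=(1,\ldots,1)$ we have $\cT_s=T_s$ and $\chi_Q\geq0$ for all $Q$. So $H^1(T_s)=0$ generically.
\item For $\bu=(w_o,\ldots,w_o)$ we have $\cT_s=T_s(-\sum x_i)$, and $\chi_P\leq\chi_Q$ for all $Q$ by the choice of $n$. So $h^1(\cT_s)=-\chi_P$, which means $H^0(T_s(-\sum x_i))=0$, generically.
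\end{itemize}
In both cases $\cM$ maps smoothly onto the stack of $P$-bundles of degree $d$. So some $P$-bundle satisfies both vanishings. Let $E$ be the induced $G$-bundle. Near the corresponding section, the sections of $E/P$ form a smooth irreducible variety $Z$ of dimension $(c_1(X),d)$. The evaluation map $Z\to\prod_iE_{x_i}/P\cong X^n$ is unramified there.

The closure of its image has non-zero class. So it pairs non-trivially with some $\sigma_{u_1}\otimes\cdots\otimes\sigma_{u_n}$ such that $\chi_P(\bu,d)=0$. Choose general flags $F_i$. By Fact~\ref{fact:kleiman}, some $s\in Z$ is a reduction of type $(\bu,d)$ at which the conditions are transverse. Thus $H^0(\cT_s)=0$. Since $\deg\cT_s=0$, we also have $H^1(\cT_s)=0$. Lemma~\ref{lem:tangent}(\ref{item:lower}) now gives $\chi_Q(\bu,d)\geq0$ for all $Q$.

By Theorem~\ref{thm:trace}, $q^d$ occurs in $\int\sigma_\bu\star\sigma_w\star\sigma_w^*$ for some $w$. So the image of $\Mor_d$ under evaluation at $n+2$ general points meets a general translate of a subvariety of codimension $\dim\Mor_d$. Hence this evaluation map is generically finite, and therefore generically unramified. This means $H^0(f^*T_X(-n-2))=0$, that is, $a_+\leq n+1$.
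\end{proof}

\begin{cor}
If $P$ is maximal, then on a general rational curve of any degree, the degrees of the summands of $f^*T_X$ differ by at most three.
\end{cor}

\begin{proof}
In this case $\mu_-(d)=\mu_+(d)$.
\end{proof}

\begin{ex}
\label{ex:sl3}
Let $X=\mathrm{SL}_3/B$, and let $\bu$ consist of $6k$ copies of $w_o$. The polytope $\Pi(\bu)$ is the segment
$$
d_1+d_2=9k\,,\qquad d_1\geq4k\,,\qquad d_2\geq4k\,.
$$
By Theorem~\ref{thm:polytope}, the number of minimal degrees in $\pt^{\star6k}$ tends to infinity with $k$. For $k\geq2$ there is no minimal degree below $(4k,4k)$, by Lemma~\ref{lem:necessary} for $Q=B$. Nevertheless, on each of the two quotients $\PP^2$ the degree $4k$ suffices.

Here Theorem~\ref{thm:trace} can be checked by hand. Let $h_1,h_2$ be the Schubert divisors. The quantum Chevalley formula \cite{fulton} gives
$$
h_1^2-h_1h_2+h_2^2=q_1+q_2\,,\qquad h_i^3=q_i(h_1+h_2)\,,\qquad\pt=h_1(h_2^2-q_2)\,,
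$$
where all products are quantum products. For general $q$, the six points of the spectrum are given by $h_2=rh_1$, $r^3=q_2/q_1$ and $h_1^2=q_1(1+r)$. At these points $\pt=q_1r^2h_1$. Therefore
$$
\tr(\pt^{\star6k})=6\sum_{j=0}^k\binom{3k}{3j}q_1^{5k-j}q_2^{4k+j}\,.
$$
The exponents are exactly the lattice points of $\Pi(\bu)$.
\end{ex}

\begin{ex}
\label{ex:quadric}
Let $d$ be the class of a line. On $\PP^m$ with $m\geq2$ we have $\lfloor\mu_-(d)\rfloor=1$, and a line passes through two general points. On a quadric of dimension $m\geq3$ we have $\mu_-(d)=1$, and no line passes through two general points. So both alternatives in Theorem~\ref{thm:intro_interpolation} occur. On the quadric, $\bu=(w_o,w_o)$ satisfies $\chi_P(\bu,d)=-\dim X$, while $d_X=2$. Thus the necessary condition in Theorem~\ref{thm:minimal} is not sufficient.
\end{ex}

\end{document}
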